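\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\HC}{\mathsf{HC}}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\bP}{\mathbf\Pi}
\newcommand{\bD}{\mathbf\Delta}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Common hypercyclic vectors:\\ failure of the Baire property in ZFC,\\ and the exact Borel classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beros and Larson showed, assuming Martin's Axiom, that the set of common hypercyclic vectors of a family of weighted shifts with weights in $\{1,2\}$ can lack the Baire property. We prove this in ZFC. More generally, every analytic family of hypercyclic operators whose set of common hypercyclic vectors is not comeager has a subfamily for which this set lacks the Baire property. We also determine which exact Borel classes occur for weighted shifts. A comeager set of common hypercyclic vectors can have precisely the classes containing $\bP^0_2$, and a nonempty meager one precisely the classes containing $\bP^0_3$. All of them are attained by $G_\delta$ subsets of $\{1,2\}^\omega$.
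\end{abstract}

\section{Introduction}

Let $X$ be $\ell^p$ ($1\le p<\infty$) or $c_0$, over the real or complex scalars. A \emph{weight} is a bounded scalar sequence $w$. It defines the shift $(B_wx)(i)=w(i)x(i+1)$ on $X$. Let $\HC(w)$ be the set of vectors with dense $B_w$-orbit, and for a set $W$ of weights put
\[
\HC^*(W)=\bigcap_{w\in W}\HC(w).
\]
Sets of weights carry the product topology. A set is \emph{nowhere meager} in a space if it is nonmeager in every nonempty open subset of that space.

\subsection*{Previous results}

Abakumov and Gordon \cite{AG} proved that the multiples $\lambda B$, $|\lambda|>1$, of the unweighted shift on $\ell^2$ have a common hypercyclic vector. The criterion of Costakis and Sambarino \cite{CS} and its extensions (see \cite{BM} and, for recent work, \cite{CEMM}) produce dense $G_\delta$ sets of such vectors. If $W\subseteq\{1,2\}^\omega$ is $\sigma$-compact, then $\HC^*(W)$ is always $G_\delta$. Indeed, $\{x:\forall w\in W\ \exists k\ B_w^kx\in V\}$ is open when $W$ is compact and $V$ is open.

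Answering a question of Sanders, Beros and Larson \cite{BL} proved the following for $X=\ell^2$.
\begin{enumerate}
\item[(BL1)] For each non-self-dual pointclass $\Gamma$ containing the closed sets, there is $W\subseteq\{1,2\}^\omega$ with $\HC^*(W)\notin\Gamma$.
\item[(BL2)] If $W$ is analytic, then $\HC^*(W)$ is coanalytic. For some $G_\delta$ set $W\subseteq\{1,2\}^\omega$ it is not analytic.
\item[(BL3)] Under Martin's Axiom, there is $W\subseteq\{1,2\}^\omega$ such that $\HC^*(W)$ lacks the Baire property.
\end{enumerate}
They expected the extra axiom in (BL3) to be unnecessary \cite[\S5]{BL}. Their result (BL1) is a lower bound: its proof controls only the trace of $\HC^*(W)$ on a Cantor set. To our knowledge these have remained the best results on the complexity of $\HC^*(W)$.

\subsection*{New results}

Fix any weight $v$ such that $B_v$ is hypercyclic, and any $\theta>1$. In Section~\ref{s:K} we construct a compact set $K=K(v,\theta)$ of weights. For each $w\in K$, the shift $B_w$ is similar to $B_v$, and $\theta^{-1}\le w(k)/v(k)\le\theta$ for all $k$. Moreover,
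\[
K\subseteq\{1,2\}^\omega\qquad\text{when } v=(1,2,1,2,\dots)\text{ and }\theta=2.
\]
So the examples below exist in the setting of \cite{BL}. They also exist in every norm neighbourhood of every hypercyclic weighted shift. We work in ZFC.

\begin{main}\label{A}
There is $W\subseteq K$ such that $\HC^*(W)$ and its complement are both nowhere meager in $X$. In particular, $\HC^*(W)$ lacks the Baire property. If there is a $\bS^1_2$ nonprincipal ultrafilter on $\omega$, then $W$ can be taken coanalytic.
\end{main}

The failure of the Baire property is not special to shifts. For a family of operators $(T_\lambda)_{\lambda\in\Lambda}$ and $\Lambda'\subseteq\Lambda$, write $\HC^*(\Lambda')=\bigcap_{\lambda\in\Lambda'}\HC(T_\lambda)$.

\begin{main}\label{B}
Let $E\ne\{0\}$ be a separable completely metrizable topological vector space, and let $\Lambda$ be an analytic subset of a Polish space. Let $(T_\lambda)_{\lambda\in\Lambda}$ be hypercyclic operators on $E$ such that $(\lambda,x)\mapsto T_\lambda x$ is Borel. Suppose that $\HC^*(\Lambda)$ is not comeager.

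Then there are a nonempty open set $O\subseteq E$, pairwise disjoint sets $F_t\subseteq O$ $(t\in2^\omega)$ that are nowhere meager in $O$, and a continuous map $t\mapsto x_t\in F_t$, with the following property. For every $Z\subseteq2^\omega$ there is $\Lambda_Z\subseteq\Lambda$ such that
\[
F_t\subseteq\HC^*(\Lambda_Z)\ \text{ for }t\in Z,\qquad
F_t\cap\HC^*(\Lambda_Z)=\emptyset\ \text{ for }t\notin Z.
\]
Consequently, there are $2^{2^{\aleph_0}}$ sets $\HC^*(\Lambda')$ without the Baire property, pairwise distinct modulo meager sets. If $\HC^*(\Lambda)$ is meager, one can take $O=E$.
\end{main}

The hypothesis on $\HC^*(\Lambda)$ is necessary, since otherwise every $\HC^*(\Lambda')$ is comeager.

Next we replace the lower bounds in (BL1) and (BL2) by exact values.

\begin{main}\label{C}
For every $Z\subseteq2^\omega$ there are nonempty sets $W_Z,W'_Z\subseteq K$ such that $A_Z=\HC^*(W_Z)$ is comeager, $A'_Z=\HC^*(W'_Z)$ is meager, and the following hold.
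\begin{enumerate}
\item $Z$ is a continuous preimage of $A_Z$ and of $A'_Z$.
\item Let $\Gamma$ be one of $\bS^0_\alpha,\bP^0_\alpha$ $(3\le\alpha<\omega_1)$ or $\bS^1_n,\bP^1_n$ $(n\ge1)$. Then $A_Z\in\Gamma$ if and only if $Z\in\Gamma$. The same holds for $A'_Z$, provided $\Gamma\ne\bS^0_3$.
\item If $Z$ is coanalytic, then $W_Z$ and $W'_Z$ are $G_\delta$.
\end{enumerate}
In particular, $\HC^*(W)$ can be $\Gamma$-complete for each $\Gamma$ in (2).
\end{main}

The exception in (2) cannot be avoided, whatever weights are used.

\begin{main}\label{D}
Let $W$ be any nonempty set of weights. If $\HC^*(W)$ is nonempty and $\bS^0_3$ (that is, $G_{\delta\sigma}$), then it is comeager and is not $F_\sigma$.
\end{main}

The \emph{exact class} of a Borel set is the smallest of the classes $\bS^0_\alpha,\bP^0_\alpha,\bD^0_\alpha$ that contains it. Since $\HC^*(W)$ is invariant under adding finitely supported vectors, it is meager or comeager whenever it is Borel \cite[8.46]{K}. The following list is therefore complete.

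\begin{maincor}\label{E}
Let $\Gamma$ be one of $\bS^0_\alpha,\bP^0_\alpha,\bD^0_\alpha$ $(1\le\alpha<\omega_1)$, and let $W$ range over nonempty sets of weights.
\begin{enumerate}
\item $\Gamma$ is the exact class of some comeager $\HC^*(W)$ if and only if $\Gamma\supseteq\bP^0_2$.
\item $\Gamma$ is the exact class of some nonempty meager $\HC^*(W)$ if and only if $\Gamma\supseteq\bP^0_3$.
\end{enumerate}
Every possibility is attained by a $G_\delta$ set $W\subseteq K$.
\end{maincor}

Theorems \ref{A} and \ref{C} rest on Proposition~\ref{key}, which computes $\HC^*(W)$ on all of $X$ for a collection of compact sets $W$. Theorem~\ref{B} combines the mutual genericity idea of \cite[\S3]{BL} with the construction of nonmeager free sets due to Banakh and Zdomskyy \cite{BZ} and to Medini, Repov\v s and Zdomskyy \cite{MRZ}.

\section{Preliminaries}

We write $a\subseteq^*b$ if $a\setminus b$ is finite, and $c_{00}$ for the space of finitely supported vectors. Products of sequences are coordinatewise. For a bounded sequence $d$, put $d^{[k]}(i)=d(k+i)$. Then
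\begin{equation}\label{mult}
B_w^k(dx)=d^{[k]}B_w^kx,\qquad \norm{dx}\le\norm d_\infty\norm x.
\end{equation}
A dense orbit visits each nonempty open set infinitely often. The hypercyclic vectors of a hypercyclic operator form a dense $G_\delta$ set. Each $\HC^*(W)$ is invariant under translation by $c_{00}$, so it is dense if it is nonempty.

\begin{lemma}\label{inside}
Let $z$ be hypercyclic for an operator $T$ on $X$, and let $(J_n)$ be a partition of $\omega$ into consecutive finite intervals with $|J_n|\to\infty$. For every nonempty open $V$ and every $L\ge1$, there are infinitely many $k$ such that $T^kz\in V$ and $[k,k+L)$ is contained in a single $J_n$.
\end{lemma}

\begin{proof}
Since the orbit visits $V$ infinitely often, $V\cap T^{-m}V\neq\emptyset$ for some $m\ge L$. Hence there are infinitely many $k$ with $T^kz\in V$ and $T^{k+m}z\in V$. For large $k$, the interval $[k,k+m+L)$ meets at most two of the $J_n$. Then one of the disjoint intervals $[k,k+L)$ and $[k+m,k+m+L)$ lies in a single $J_n$.
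\end{proof}

The next lemma is standard; see \cite[Theorem 5.2]{Bl}.

\begin{lemma}\label{match}
Let $Q=\prod_{k\in\omega}Q_k$ be a product of nonempty finite sets, and let $G\subseteq Q$ be comeager. There are $q\in Q$ and a partition of $\omega$ into consecutive finite intervals $J_n$, with $|J_n|\to\infty$, such that every $t\in Q$ agreeing with $q$ on infinitely many $J_n$ belongs to $G$.
\end{lemma}

\begin{proof}
Take decreasing dense open sets $O_n$ with $\bigcap_n O_n\subseteq G$. Given $\min J_n$, there are finitely many prefixes of that length. Treating them in turn, build a word of length greater than $n$ which, appended to any of these prefixes, defines a cylinder contained in $O_n$. This word determines $J_n$ and $q|J_n$.
\end{proof}

\section{An exact formula for $\HC^*(W)$}\label{s:K}

Put $T=B_v$ and $H=\HC(v)$. All $v(k)$ are nonzero. Fix a sequence $(y_j)$ in $c_{00}$ that is dense in $X$.

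\subsection*{Blocks and tests}

We choose multiples of six $0=b_0<b_1<\cdots$ and vectors $u_n$ supported in the \emph{blocks} $I_n=[b_n,b_{n+1})$, such that:
\begin{enumerate}
\item[(a)] $\norm{T^ku_n}\le2^{-n}$ for $0\le k\le b_n$;
\item[(b)] for each $j\le n$ there is $k$ with $[k,k+n]\subseteq I_n$ and $\norm{T^ku_n-y_j}<2^{-n}$.
\end{enumerate}
Given $b_n$, take $z\in H$ vanishing on $[0,b_n)$, and rescale it so that it satisfies (a). For $j\le n$ choose $k_j\ge b_n$ with $\norm{T^{k_j}z-y_j}<2^{-n}$. Then $u_n=\one_{[0,b_{n+1})}z$ works for all sufficiently large $b_{n+1}$. By (b), $|I_n|>n$.

A \emph{test} is a pair $\tau=(V,L)$, where $V$ is an open ball of positive rational radius centred at some $y_j$, and $L\ge1$ is an integer. There are countably many tests. For $x\in X$ put
\[
N(x,\tau)=\{n:\text{there is $k$ with }[k,k+L)\subseteq I_n\text{ and }T^kx\in V\}.
\]
The condition $n\in N(x,\tau)$ is open in $x$. Fix a test $\tau_0=(V_0,1)$ with $0\notin\overline{V_0}$.

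\begin{lemma}\label{directed}
For any tests $\tau,\tau'$ there is a test $\tau''$ such that $N(x,\tau'')\subseteq N(x,\tau)\cap N(x,\tau')$ for all $x$.
\end{lemma}

\begin{proof}
Let $\tau=(V,L)$ and $\tau'=(V',L')$. Since $T$ is hypercyclic, $V\cap T^{-m}V'\ne\emptyset$ for some $m$. Take a test $(V'',L'')$ with $V''\subseteq V\cap T^{-m}V'$ and $L''=\max(L,m+L')$.
\end{proof}

For $c\subseteq\omega$ put $u(c)=\sum_{n\in c}u_n$. These vectors are a variant of those in \cite[Lemma 4.1]{BL}.

\begin{lemma}\label{u}
The map $u:\mathcal P(\omega)\to X$ is continuous. We have $c\subseteq^*N(u(c),\tau)$ for every test $\tau$, and $N(u(c),\tau_0)\subseteq^*c$.
\end{lemma}

\begin{proof}
Continuity follows from $\norm{u_n}\le2^{-n}$. Let $k\in I_n$. Then $T^ku_m=0$ for $m<n$, and $\norm{T^ku_m}\le2^{-m}$ for $m>n$. Hence
\[
\norm{T^ku(c)-\one_c(n)T^ku_n}\le2^{-n}.
\]
The two inclusions now follow from (b) and from $0\notin\overline{V_0}$, respectively.
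\end{proof}

\subsection*{The weights}

Call the intervals $[6j,6j+6)$ \emph{cells}. Each block is a union of cells. There are $20$ words in $\{1,2\}^6$ with exactly three $2$'s. Choose three disjoint sets of such words,
\[
P_*=\{121212\},\qquad P_0,\qquad P_1,\qquad\text{with } |P_0|=|P_1|=7.
\]
Let $\sigma\in\{*,0,1\}^\omega$. A sequence $s\in\{1,2\}^\omega$ has \emph{type} $\sigma$ if, for each $n$, its restriction to every cell in $I_n$ is a word in $P_{\sigma(n)}$. Let $e=(1,2,1,2,\dots)$. For such $s$ put
\[
w_s(k)=v(k)\,\theta^{s(k)-e(k)},\qquad
h_s(k)=\sum_{i<k}(s(i)-e(i)),\qquad
d_s(k)=\theta^{h_s(k)}.
\]
Define
\[
K_\sigma=\{w_s:s\text{ has type }\sigma\},\qquad K=\bigcup_\sigma K_\sigma,\qquad c(\sigma)=\{n:\sigma(n)\ne*\}.
\]
The sequences that have a type form a compact set, on which $s\mapsto w_s$ is continuous and injective. So $K$ is compact, and the map sending each $w\in K_\sigma$ to $\sigma$ is well defined and continuous on $K$. If $v=e$ and $\theta=2$, then $w_s=s$, so $K\subseteq\{1,2\}^\omega$.

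The function $h_s$ vanishes at multiples of six, and $|h_s|\le3$. Its restriction to a cell depends only on the word in that cell, and determines that word. With $C=\theta^3$, we have
\begin{equation}\label{d}
C^{-1}\le d_s\le C,\qquad d_s=1\text{ on }I_n\text{ whenever }n\notin c(\sigma).
\end{equation}
Since $w_s(k)=v(k)d_s(k+1)/d_s(k)$, we have $B_{w_s}x=d_s^{-1}T(d_sx)$. Thus $B_{w_s}$ is similar to $T$, and
\begin{equation}\label{sim}
x\in\HC(w_s)\iff d_sx\in H.
\end{equation}

\begin{proposition}\label{key}
For all $\sigma\in\{*,0,1\}^\omega$ and $x\in X$,
\[
x\in\HC^*(K_\sigma)\iff N(x,\tau)\setminus c(\sigma)\text{ is infinite for every test }\tau.
\]
In particular, $x\in H$ if and only if every $N(x,\tau)$ is infinite.
\end{proposition}

\begin{proof}
Assume the right-hand side, and let $s$ have type $\sigma$. Fix $j$, a rational $\varepsilon>0$, and $L\ge1$ such that $y_j$ is supported in $[0,L)$. There are $n\notin c(\sigma)$ and $k$ with $[k,k+L)\subseteq I_n$ and $\norm{T^kx-y_j}<\varepsilon$. By \eqref{d}, $d_s^{[k]}y_j=y_j$. So \eqref{mult} gives
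\[
\norm{T^k(d_sx)-y_j}=\norm{d_s^{[k]}(T^kx-y_j)}<C\varepsilon.
\]
Hence $d_sx\in H$, and $x\in\HC(w_s)$.

Conversely, suppose that $N(x,\tau)\subseteq^*c(\sigma)$, where $\tau=(V,L)$. Increasing $L$ only shrinks $N(x,\tau)$. So we may assume that $L\ge11$ and that some $y\in V$ has support exactly $[0,L)$. Choose $\delta>0$ so small that the ball of radius $C\delta$ about $y$ lies in $V$, and
\[
|y(i)|+\delta<\theta\,(|y(i)|-\delta)\qquad(i<L).
\]
Then for each scalar $\xi$ and each $i<L$, at most one integer $h$ satisfies $|\theta^h\xi-y(i)|<\delta$.

We choose a sequence $s$ of type $\sigma$ cell by cell. In blocks $I_n$ with $n\notin c(\sigma)$ there is no choice. Let $J=[6j,6j+6)\subseteq I_n$ with $n\in c(\sigma)$. For each $k\ge0$ with $6j-5\le k\le6j$ we have $J\subseteq[k,k+L)$, and at most one word on $J$ satisfies
\begin{equation}\label{forbid}
\bigl|\theta^{h_s(i)}(T^kx)(i-k)-y(i-k)\bigr|<\delta\qquad\text{for all }i\in J.
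\end{equation}
There are at most six such $k$, and $P_{\sigma(n)}$ has seven words. Choose one for which \eqref{forbid} fails for all these $k$.

Now suppose that $[k,k+L)\subseteq I_n$ and $\norm{T^k(d_sx)-y}<\delta$. If $n\in c(\sigma)$, then the cell starting at $6\lceil k/6\rceil$ lies in $I_n$ and satisfies \eqref{forbid}, contrary to our choice. So $n\notin c(\sigma)$. Then $d_s^{[k]}y=y$, and
\[
\norm{T^kx-y}=\norm{(d_s^{[k]})^{-1}(T^k(d_sx)-y)}<C\delta.
\]
Thus $n$ belongs to the finite set $N(x,\tau)\setminus c(\sigma)$. There are therefore only finitely many such $k$. By Lemma~\ref{inside}, $d_sx\notin H$, so $x\notin\HC(w_s)$ by \eqref{sim}.

The last assertion is the case $\sigma=(*,*,\dots)$, where $K_\sigma=\{v\}$.
\end{proof}

For a family $\C$ of infinite subsets of $\omega$, put
\[
A(\C)=\{x\in H: N(x,\tau)\not\subseteq^*c\text{ for all tests $\tau$ and all }c\in\C\}.
\]
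The set $\HC^*(K_\sigma)$ depends only on $c(\sigma)$. So the digits $0$ and $1$ in $\sigma$ are free to encode a witness for $c(\sigma)\in\C$.

\begin{corollary}\label{realize}
For every such $\C$ there is a nonempty $W\subseteq K$ with $\HC^*(W)=A(\C)$. One can take $W$ to be $G_\delta$ if $\C$ is analytic, and coanalytic if $\C$ is $\bS^1_2$.
\end{corollary}

\begin{proof}
Write $\C$ as the projection of a set $R\subseteq\mathcal P(\omega)\times2^\omega$. We can take $R$ to be $G_\delta$ if $\C$ is analytic, and coanalytic if $\C$ is $\bS^1_2$. When $c(\sigma)$ is infinite, let $r(\sigma)\in2^\omega$ be obtained from $\sigma$ by deleting all stars. These $\sigma$ form a $G_\delta$ set, on which $\sigma\mapsto(c(\sigma),r(\sigma))$ is continuous. Therefore
\[
W=\{v\}\cup\bigcup\{K_\sigma:c(\sigma)\text{ is infinite and }(c(\sigma),r(\sigma))\in R\}
\]
has the stated complexity. By Proposition~\ref{key}, $\HC^*(W)=A(\C)$.
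\end{proof}

\section{Proof of Theorem~\ref{A}}

Let $\U$ be a nonprincipal ultrafilter on $\omega$, and let $\C$ consist of the infinite sets $c$ with $\omega\setminus c\in\U$. If $\U$ is $\bS^1_2$, so is $\C$. By Corollary~\ref{realize}, it suffices to show that
\[
A:=A(\C)=\{x:N(x,\tau)\in\U\text{ for every test }\tau\}
\]
and its complement are nowhere meager. Put
\[
p_n(x)=\max_{k\in I_n}\norm{T^kx},\qquad M=\{x:\lim_{n\to\U}p_n(x)=0\}.
\]
Each $p_n$ is a continuous seminorm, and $M$ is a linear subspace containing $c_{00}$.

The test $\tau_0$ shows that $M\cap A=\emptyset$. Also $A+M\subseteq A$. Indeed, if the ball of $\tau$ has radius $\rho$ and $\tau'$ is obtained by halving this radius, then
\[
N(x+z,\tau)\supseteq N(x,\tau')\cap\{n:p_n(z)<\rho/2\}.
\]
By Lemma~\ref{u}, $u(\omega)\in A$. Thus both $A$ and its complement contain a coset of $M$. Since $M$ is invariant under a countable dense set of translations, it is nowhere meager as soon as it is nonmeager. It remains to prove that $M$ is nonmeager.

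Let $O_0\supseteq O_1\supseteq\cdots$ be dense open sets. We choose integers $n_0<n_1<\cdots$ and closed balls $D_j$ of radius at most $2^{-j}$ such that, with $D_{-2}=D_{-1}=X$,
\begin{equation}\label{balls}
D_j\subseteq O_j\cap D_{j-2},\qquad p_n\le2^{-j}\text{ on }D_j\quad\text{for }n_j\le n<n_{j+1}.
\end{equation}
The centre $x_j$ of $D_j$ will lie in $O_j\cap\operatorname{int}D_{j-2}$ and be supported in $[0,b_{n_j})$. Start with any such $x_0$ and $n_0$. Given $x_j$, $n_j$ and the balls up to $D_{j-1}$, first choose $x_{j+1}\in c_{00}\cap O_{j+1}\cap\operatorname{int}D_{j-1}$ and a suitable $n_{j+1}>n_j$. Then choose the radius of $D_j$. Since $p_n(x_j)=0$ for $n\ge n_j$, every sufficiently small radius gives \eqref{balls}.

Let $x\in\bigcap_jD_{2j}$ and $x'\in\bigcap_jD_{2j+1}$. Both belong to $\bigcap_jO_j$. One of the sets
\[
\bigcup_j[n_{2j},n_{2j+1}),\qquad\bigcup_j[n_{2j+1},n_{2j+2})
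\]
belongs to $\U$. In the first case $x\in M$, and in the second $x'\in M$. So $M$ meets every dense $G_\delta$ set. \qed

\begin{remark}
The set $W$ in Theorem~\ref{A} cannot be analytic, since coanalytic sets have the Baire property. Whether it can be coanalytic is independent of ZFC. If $V=L$, there is a $\bS^1_2$ nonprincipal ultrafilter, and Theorem~\ref{A} applies. On the other hand, $\HC^*(W)$ is $\bP^1_2$ for coanalytic $W$, and under $\mathrm{MA}+\neg\mathrm{CH}$ all $\bP^1_2$ sets have the Baire property \cite{MS}.
\end{remark}

\section{Proof of Theorem~\ref{C}}

Identify $\omega$ with the tree $2^{<\omega}$ by a fixed bijection. For $z\in2^\omega$, let $c_z=\{z|j:j\in\omega\}$ be the corresponding branch. Distinct branches have finite intersection, and $z\mapsto c_z$ is continuous. Let $\mathcal L$ be the $G_\delta$ family of infinite sets that miss infinitely many levels of the tree. Put
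\[
\C_Z=\{c_z:z\notin Z\},\qquad A_Z=A(\C_Z),\qquad A'_Z=A(\C_Z\cup\mathcal L)=A_Z\cap A(\mathcal L).
\]
Corollary~\ref{realize} supplies $W_Z$ and $W'_Z$. If $Z$ is coanalytic, then $\C_Z$ and $\C_Z\cup\mathcal L$ are analytic, which gives (3).

\medskip\noindent\emph{The sets $A_Z$.}
For a test $\tau$ and $m\in\omega$, the set
\[
R_{\tau,m}=\{(x,z)\in X\times2^\omega:N(x,\tau)\setminus[0,m)\subseteq c_z\}
\]
is closed, because the conditions $n\in N(x,\tau)$ and $n\notin c_z$ are open. Since $2^\omega$ is compact, its projection $F_{\tau,m}$ to $X$ is closed. Put $D=H\cap\bigcup_{\tau,m}F_{\tau,m}$. Then $H\setminus D$ is $G_\delta$.

For each $x\in D$ there is exactly one $z$ such that $N(x,\tau)\subseteq^*c_z$ for some $\tau$. Indeed, if there were two, Lemma~\ref{directed} would give a test $\tau''$ with $N(x,\tau'')$ finite, contradicting $x\in H$. Call this point $\pi(x)$. By the definitions,
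\begin{equation}\label{AZ}
A_Z=(H\setminus D)\cup\pi^{-1}(Z),\qquad
X\setminus A_Z=(X\setminus H)\cup\pi^{-1}(2^\omega\setminus Z).
\end{equation}
The restriction of $\pi$ to the $G_\delta$ set $H\cap F_{\tau,m}$ has the relatively closed graph $R_{\tau,m}\cap(H\times2^\omega)$. Since $2^\omega$ is compact, this restriction is continuous.

Let $\Gamma$ be $\bS^0_\alpha$ with $\alpha\ge3$, or $\bS^1_n$. This class contains the $G_\delta$ and $F_\sigma$ sets, and is closed under continuous preimages, finite intersections and countable unions. Hence $\pi^{-1}(S)\in\Gamma$ whenever $S\in\Gamma$. By \eqref{AZ}, if $Z\in\Gamma$ then $A_Z\in\Gamma$, and if $2^\omega\setminus Z\in\Gamma$ then $X\setminus A_Z\in\Gamma$. This proves the ``if'' part of (2) for $A_Z$.

Put $g(z)=u(c_z)$. By Lemma~\ref{u} and Proposition~\ref{key}, $g$ is continuous, $g(z)\in D$, and $\pi(g(z))=z$. So $g^{-1}(A_Z)=Z$. This proves (1) and the rest of (2) for $A_Z$.

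Each $N(u(\omega),\tau)$ is cofinite, so $u(\omega)\in A_\emptyset=H\setminus D$. Thus $A_\emptyset=\HC^*(W_\emptyset)$ is nonempty, and hence is a dense $G_\delta$ set. Since $A_Z\supseteq A_\emptyset$, every $A_Z$ is comeager.

\medskip\noindent\emph{The sets $A'_Z$.}
A vector $x$ belongs to $A(\mathcal L)$ if and only if every $N(x,\tau)$ meets all but finitely many levels. Define $\overline N(x,\tau)$ like $N(x,\tau)$, but with the closed ball. Then $\overline N(x,\tau')\subseteq N(x,\tau)\subseteq\overline N(x,\tau)$, where $\tau'$ is $\tau$ with the radius halved. Therefore
\[
A(\mathcal L)=\bigcap_\tau\bigcup_m
\{x:\overline N(x,\tau)\text{ meets level $j$ for all }j\ge m\}.
\]
The sets in braces are closed, because levels and blocks are finite. So $A(\mathcal L)$ is $\bP^0_3$. For $\tau=\tau_0$ these closed sets are disjoint from $c_{00}$, hence nowhere dense. So $A(\mathcal L)$, and with it $A'_Z$, is meager.

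By Lemma~\ref{u}, $g(z)\in A(\mathcal L)$ for all $z$. Thus $g^{-1}(A'_Z)=Z$. Finally, each class in (2) other than $\bS^0_3$ contains $\bP^0_3$. If it contains $Z$, it therefore contains $A_Z\cap A(\mathcal L)=A'_Z$. \qed

\section{Proofs of Theorem~\ref{D} and Corollary~\ref{E}}

\begin{proof}[Proof of Theorem~\ref{D}]
Write $A=\HC^*(W)=\bigcup_mG_m$, where each $G_m$ is $G_\delta$, and fix $x\in A$.

\medskip\noindent\emph{Step 1: $A$ contains many multiplicative perturbations of $x$.}
Let
\[
S_k=\{0\}\cup\{2^{-j}:0\le j\le k\},\qquad
\Omega=\prod_kS_k,\qquad
\Omega_0=\{t\in\Omega:t(k)\to0\}.
\]
The map $\Phi(t)=(1+t)x$ is continuous from $\Omega$, with the product topology, to $X$. We have $\Phi(\Omega_0)\subseteq A$. Indeed, if $t\in\Omega_0$, $k_i\to\infty$ and $B_w^{k_i}x\to y$, then $B_w^{k_i}\Phi(t)\to y$ by \eqref{mult}.

The space $\Omega_0$ is complete in the supremum metric. By the Baire category theorem, there is $m$ such that $\Phi^{-1}(G_m)$ is dense, for this metric, in a nonempty open subset $O$ of $\Omega_0$. Pick $t_0\in O$ and $\eta=2^{-j}\le1$ such that $O$ contains the closed $\eta$-ball of $\Omega_0$ about $t_0$. Pick $N\ge j$ such that $t_0(k)\le\eta$ for $k\ge N$, and put
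\[
Q=\{t\in\Omega:t(k)=t_0(k)\text{ for }k<N,\ \ t(k)\le\eta\text{ for }k\ge N\}.
\]
Then $Q\cap\Omega_0\subseteq O$. Moreover, $Q\cap\Omega_0$ is open in $\Omega_0$ for the supremum metric: a point of $\Omega$ at distance less than $2^{-N}$ from a point of $Q$ lies in $Q$. So $\Phi^{-1}(G_m)$ is dense in $Q\cap\Omega_0$ for that metric. Since $Q\cap\Omega_0$ is dense in $Q$ for the product topology, $\Phi^{-1}(G_m)\cap Q$ is a dense $G_\delta$ subset of the compact product $Q$.

By Lemma~\ref{match}, there are $q\in Q$ and a partition into intervals $J_n=[a_n,a_{n+1})$, with $|J_n|\to\infty$, such that
\begin{equation}\label{agree}
\Phi(t)\in A\text{ whenever $t\in Q$ agrees with $q$ on infinitely many }J_n.
\end{equation}
Put $x'=\Phi(q)$.

\medskip\noindent\emph{Step 2: the orbits of $x'$ make visits in almost every $J_n$.}
Let $w\in W$, let $\varepsilon>0$, and let $y$ have support exactly $[0,L)$, where $L\ge1$. We claim that for all but finitely many $n$,
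\begin{equation}\label{visit}
\text{there is $k$ with }[k,k+L)\subseteq J_n\text{ and }\norm{B_w^kx'-y}<\varepsilon.
\end{equation}
Suppose that the set $c$ of those $n$ for which \eqref{visit} fails is infinite. Since $y(0)\ne0$, there is $0<\delta\le\varepsilon/2$ such that no scalar $\xi$ has both $\xi$ and $(1+\eta)\xi$ within $\delta$ of $y(0)$. Define $t\in Q$ as follows. Put $t=q$ on $[0,N)\cup\bigcup_{n\in c}J_n$. For every other $k$, choose $t(k)\in\{0,\eta\}$ so that
\begin{equation}\label{avoid}
\bigl|(1+t(k))(B_w^kx)(0)-y(0)\bigr|\ge\delta.
\end{equation}
By \eqref{agree}, $\Phi(t)\in\HC(w)$. By Lemma~\ref{inside}, there are $k\ge N$ and $n$ with $[k,k+L)\subseteq J_n$ and $\norm{B_w^k\Phi(t)-y}<\delta$. Then \eqref{avoid} fails for this $k$, so $n\in c$. The sequence $d=(1+q)/(1+t)$ is bounded by $2$, equals $1$ on $J_n$, and satisfies $x'=d\,\Phi(t)$. Hence
\[
\norm{B_w^kx'-y}=\norm{d^{[k]}(B_w^k\Phi(t)-y)}<2\delta\le\varepsilon.
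\]
This contradicts $n\in c$ and proves the claim.

\medskip\noindent\emph{Step 3: a generic vector imitates $x'$ on infinitely many $J_n$.}
Consider the open sets
\[
O_n=\bigl\{z\in X:\norm{\one_{[a_n,\infty)}z-\one_{J_n}x'}<(n+1)^{-a_{n+1}}\bigr\}.
\]
If $z\in c_{00}$, then $z+\one_{J_n}x'\in O_n$ for large $n$, and these vectors converge to $z$. So $G=\bigcap_l\bigcup_{n\ge l}O_n$ is a dense $G_\delta$ set.

Let $z\in G$, and let $w,y,\varepsilon$ be as in Step 2. Choose $n$ such that $z\in O_n$, $n+1\ge\max(\norm w_\infty,1/\varepsilon)$, and \eqref{visit} holds, with witness $k$. Since $a_n\le k<a_{n+1}$,
\[
\norm{B_w^kz-B_w^k(\one_{J_n}x')}\le(n+1)^{k-a_{n+1}}\le\varepsilon.
\]
Since $y$ is supported in $[0,a_{n+1}-k)$,
\[
\norm{B_w^k(\one_{J_n}x')-y}=\norm{\one_{[0,a_{n+1}-k)}(B_w^kx'-y)}<\varepsilon.
\]
The vectors $y$ allowed in Step 2 are dense in $X$, so $z\in\HC(w)$. Thus $G\subseteq A$, and $A$ is comeager.

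If $A$ were $F_\sigma$, it would now have nonempty interior, and so would meet $c_{00}$. This is impossible, since $W\neq\emptyset$ and no vector in $c_{00}$ is hypercyclic for a shift.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
A class on the list that does not contain $\bP^0_2$ is contained in $\bS^0_2$. One that does not contain $\bP^0_3$ is contained in $\bS^0_3$. So both conditions are necessary, by Theorem~\ref{D}.

The class $\bP^0_2$ in (1) is attained by $W=\{v\}$. In every other case, take $Z\subseteq2^\omega$ of exact class $\Gamma$; such sets exist \cite[\S22]{K}. Use $A_Z$ for (1) and $A'_Z$ for (2). The chosen set belongs to $\Gamma$ by Theorem~\ref{C}(2), applied to both $\bS^0_\alpha$ and $\bP^0_\alpha$ when $\Gamma=\bD^0_\alpha$. By Theorem~\ref{C}(1), it is nonempty and belongs to no smaller class. By Theorem~\ref{C}(3), the set of weights is $G_\delta$.
\end{proof}

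\section{Proof of Theorem~\ref{B}}

Apart from the continuous selection, the following lemma is contained in \cite[\S4]{MRZ}, which extends \cite{BZ}. We include a direct proof.

\begin{lemma}\label{free}
Let $G\subseteq2^\omega\times2^\omega$ be comeager. There are nowhere meager sets $F_t\subseteq2^\omega$ $(t\in2^\omega)$ and a continuous map $t\mapsto x_t\in F_t$ such that $F_s\times F_t\subseteq G$ whenever $s\ne t$.
\end{lemma}

\begin{proof}
Take decreasing dense open sets $O_n$ with $\bigcap_nO_n\subseteq G$. Choose consecutive nonempty finite intervals $J_n$ partitioning $\omega$, and words $q_a\in2^{J_n}$ for $a\in2^n$, such that
\[
a\ne a',\quad x|J_n=q_a,\quad y|J_n=q_{a'}\quad\Longrightarrow\quad(x,y)\in O_n.
\]
This is possible because at stage $n$ there are finitely many pairs $(a,a')$ and finitely many pairs of prefixes of length $\min J_n$. Each resulting requirement can be met by extending $q_a$ and $q_{a'}$, and remains met under further extension. At the end, pad the words to a common positive length.

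Define $x_t$ by $x_t|J_n=q_{t|n}$. The map $t\mapsto x_t$ is continuous. Fix a nonprincipal ultrafilter $\U$ and put
\[
F_t=\bigl\{x:\{n:x|J_n=x_t|J_n\}\in\U\bigr\}.
\]
If $s\ne t$, each pair in $F_s\times F_t$ belongs to infinitely many $O_n$, hence to $G$.

Suppose that $F_t$ is meager. Apply Lemma~\ref{match} to its complement, obtaining $q$ and an interval partition. Partition $\omega$ into finite intervals $L_i$, each of which is a union of $J_n$'s and contains an interval of that partition. For one of the two parities, the set of $n$ such that $J_n$ lies in some $L_i$ with $i$ of that parity belongs to $\U$. Let $x$ agree with $x_t$ on those $L_i$, and with $q$ on the others. Then $x$ belongs both to $F_t$ and to its complement, a contradiction. So $F_t$ is nonmeager. Being invariant under finite changes, it is nowhere meager.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $\Lambda$ is a continuous image of $\omega^\omega$, we may reparametrize and assume that $\Lambda$ is Polish. The set
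\[
R=\{(x,\lambda):x\notin\HC(T_\lambda)\}
\]
is Borel. Its projection $E\setminus\HC^*(\Lambda)$ is analytic and nonmeager. It is therefore comeager in a nonempty open set $O$, and we can take $O=E$ if $\HC^*(\Lambda)$ is meager.

By the Jankov--von Neumann theorem \cite[18.1]{K}, $R$ has a uniformizing function $f$ that is measurable for the $\sigma$-algebra generated by the analytic sets. Thus $f$ is Baire measurable. By \cite[8.38]{K}, it is defined and continuous on a dense $G_\delta$ subset $Y$ of $O$. We have
\begin{equation}\label{self}
y\notin\HC(T_{f(y)})\qquad(y\in Y).
\end{equation}

After removing the boundaries of the sets in a countable base, we may assume that $Y$ is zero-dimensional. Then $Y$ embeds in $2^\omega$. It has no isolated points, so its closure there is a Cantor set. We may therefore identify $Y$ with a dense $G_\delta$ subset of $2^\omega$. For subsets of $Y$, being nowhere meager means the same in $O$, in $Y$ and in $2^\omega$.

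The set
\[
G=\{(x,y)\in Y\times Y:x\in\HC(T_{f(y)})\}
\]
is Borel. For each fixed $y$, its section is comeager in $Y$, because $T_{f(y)}$ is hypercyclic. By the Kuratowski--Ulam theorem \cite[8.41]{K}, $G$ is comeager in $Y\times Y$, hence in $2^\omega\times2^\omega$. Take $F_t$ and $x_t$ from Lemma~\ref{free}. The sets $F_t$ lie in $Y$ because $G\subseteq Y\times Y$. They are pairwise disjoint because, by \eqref{self}, $G$ misses the diagonal.

For $Z\subseteq2^\omega$ put
\[
\Lambda_Z=\bigcup_{s\notin Z}f[F_s].
\]
If $t\in Z$, then $F_t\times F_s\subseteq G$ for all $s\notin Z$, so $F_t\subseteq\HC^*(\Lambda_Z)$. If $t\notin Z$, then $F_t\cap\HC^*(\Lambda_Z)=\emptyset$ by \eqref{self}.

If $\emptyset\ne Z\ne2^\omega$, then $\HC^*(\Lambda_Z)$ and its complement are both nowhere meager in $O$. So $\HC^*(\Lambda_Z)$ lacks the Baire property. If $Z\ne Z'$, the symmetric difference of $\HC^*(\Lambda_Z)$ and $\HC^*(\Lambda_{Z'})$ contains some $F_t$, and is therefore nonmeager.
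\end{proof}

\begin{remark}
Theorem~\ref{B} applies, with $O=E$, to each of the following families.
\begin{enumerate}
\item The shifts $B_w$, $w\in K$. Proposition~\ref{key} with $c(\sigma)=\omega$ gives $\HC^*(K)=\emptyset$.
\item The operators $sB\oplus tB$ $(s,t>1)$ on $\ell^2\oplus\ell^2$. They have no common hypercyclic vector, by a result of Borichev reported in \cite{AG}.
\item Suitable conjugates of any hypercyclic operator $T$ on a Banach space that has a non-hypercyclic vector $x_0\ne0$. Choose a continuous functional $\varphi$ with $\varphi(x_0)=1$. For $y\notin\ker\varphi$, the operator $S_yx=x+\varphi(x)(y-x_0)$ is invertible, and $y=S_yx_0$ is not hypercyclic for $S_yTS_y^{-1}$. So the common hypercyclic vectors of these conjugates lie in $\ker\varphi$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} E. Abakumov and J. Gordon, Common hypercyclic vectors for multiples of backward shift, \emph{J. Funct. Anal.} 200 (2003), 494--504.

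\bibitem{BZ} T. Banakh and L. Zdomskyy, Non-meager free sets for meager relations on Polish spaces, \emph{Proc. Amer. Math. Soc.} 143 (2015), 2719--2724.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of Linear Operators}, Cambridge University Press, 2009.

\bibitem{BL} K. A. Beros and P. B. Larson, Common hypercyclic vectors for unilateral weighted shifts on $\ell^2$, \emph{J. Operator Theory} 87 (2022), 113--136. Numbering refers to arXiv:1904.03782.

\bibitem{Bl} A. Blass, Combinatorial cardinal characteristics of the continuum, in \emph{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem{CEMM} F. Costa Jr., R. Ernst, M. Mestiri and A. Mouze, Existence and non-existence in common hypercyclicity and its frequent variants, arXiv:2609.19219.

\bibitem{CS} G. Costakis and M. Sambarino, Genericity of wild holomorphic functions and common hypercyclic vectors, \emph{Adv. Math.} 182 (2004), 278--306.

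\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{MS} D. A. Martin and R. M. Solovay, Internal Cohen extensions, \emph{Ann. Math. Logic} 2 (1970), 143--178.

\bibitem{MRZ} A. Medini, D. Repov\v s and L. Zdomskyy, Non-meager free sets and independent families, arXiv:1508.00124.

\end{thebibliography}
\end{document}
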